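\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{exemple}[prop]{Example}
\newtheorem*{theo*}{Theorem}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}
\newcommand{\T}{\mathbf T}
\newcommand{\hW}{\widehat W}
\newcommand{\hB}{\widehat B}
\newcommand{\hs}{\widehat s}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}

\title[Tori of Coxeter groups for an arbitrary reflection]{Tori of finite Coxeter groups for an arbitrary reflection and a hyperbolic $8$-manifold of Euler characteristic $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

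\begin{document}

\begin{abstract}
Garnier attached an analogue of a maximal torus to each finite irreducible Coxeter group $W$, using a specially chosen reflection.

We show that every non-simple reflection $r$ gives a complete flat or hyperbolic $W$-manifold $\T(W,r)$. We determine when it is compact and when it has finite volume, and we characterize the compact ones intrinsically. In rank two they are all algebraic curves over $\Q$.

One of the finite-volume cases has type $E_8$ and Euler characteristic $272$. It is commensurable with an orientable hyperbolic $8$-manifold of Euler characteristic $8$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $(W,S)$ be a finite irreducible Coxeter system of rank $n\ge2$ and let $r\in W\setminus S$ be a reflection. Add to the Coxeter diagram a node whose labels are the orders of the products $rs$, for $s\in S$. The resulting Coxeter group $\hW$ retracts onto $W$, the new generator being sent to $r$. Let $Q$ be the kernel.

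Garnier \cite{Gar} selects a reflection $r_W$ for which $\hW$ is affine or compact hyperbolic. He checks case by case that $Q$ is torsion-free, and obtains a closed $W$-manifold $\T(W)$. For a Weyl group this is a maximal torus. For $H_3$ and $H_4$ it is the manifold of Zimmermann \cite{Zim} and that of Davis \cite{Dav85}. For $I_2(m)$ he shows that it is a curve over $\overline\Q$, and he expects it to be definable over $\Q(\cos(2\pi/m))$. Our main result removes the condition on the reflection.

\begin{theo*}[\ref{main}, \ref{class} and \ref{curves}]
Let $r\in W\setminus S$ be any reflection. Then $\hW$ is a discrete reflection group of $X=\mathbb E^n$ or $X=\Hy^n$, and $Q$ is torsion-free. The quotient $\T(W,r):=X/Q$ is a connected, orientable, complete Riemannian $W$-manifold, tessellated by $|W|$ copies of a Coxeter polyhedron.
\begin{enumerate}
\item It is flat if and only if $W$ is crystallographic and $r$ is the reflection in a dominant root. It is then a maximal torus of a simply-connected compact Lie group.
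\item In the hyperbolic case, it is compact if and only if $n=2$ or it is the Zimmermann or the Davis manifold. Up to diagram automorphisms, exactly six further pairs $(W,r)$ give finite volume. They have types $A_3$, $B_3$, $B_4$, $D_4$, $F_4$ and $E_8$.
\item For $W=I_2(m)$ and $r=(s_1s_2)^ks_1$, it is the smooth projective model of the curve $y^m=x(1-x)^k$. In particular it is defined over $\Q$.
\end{enumerate}
\end{theo*}

Thus compactness fails for a general reflection. The following converse shows that no other construction gives more closed examples with the same orbit space.

\begin{theo*}[\ref{converse}]
Let $W$ act smoothly and faithfully on a closed connected $n$-manifold $M$. Assume that $M/W$ is a mirrored simplex, and that there is a fixed point whose tangent space is the geometric representation $V$. Then $M$ is equivariantly homeomorphic to a compact $\T(W,r)$, or else $-1\in W$ and $M$ is the projective space $\mathbb P(V\oplus\R)$.
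\end{theo*}

The case $E_8$ bears on Siegel's problem, which asks for the least volume of a hyperbolic $n$-manifold. For even $n$ the volume is proportional to $|\chi|$, and $|\chi|=1$ is attained for $n=4$ \cite{RT} and $n=6$ \cite{ERT}. For $n=8$, the smallest earlier value that we know of is $\chi=2176$, due to Everitt and Howlett \cite{EH}.

\begin{theo*}[\ref{class} and \ref{eight}]
If $r$ is the reflection in the highest root of $E_7\subset E_8$, then $\T(E_8,r)$ is a finite-volume hyperbolic $8$-manifold with $\chi=272$ and $375$ cusps. It is commensurable with an orientable hyperbolic $8$-manifold with $\chi=8$, hence of volume $128\pi^4/105$.
\end{theo*}

We do not know whether a smaller value occurs, so Siegel's problem in dimension $8$ is not settled here.

\begin{rem*}
Torsion-free kernels of maps from Coxeter groups to finite groups were studied in \cite{EM,EH}. For generating sets of Weyl groups that come from quiver mutations, Proposition \ref{tf} is due to Felikson and Tumarkin \cite[Theorem 6.2]{FT}. Their table contains manifolds with the same volumes and numbers of cusps as our cases $A_3$ and $D_4$, and we make no claim of novelty for the individual manifolds of dimension at most $4$. The curves in (3) are the classical cyclic Belyi curves \cite{JW}. The idea of gaining a factor $17$ from an element of order $17$ modulo $2$ has a precedent in the closed $4$-manifolds of Conder--Maclachlan \cite{CM} and Long \cite{Lon}.
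\end{rem*}

\part{The torus associated to an arbitrary reflection}

\section{Prerequisites and notation}

Write $S=\{s_1,\dots,s_n\}$. Let $(V,B)$ be the geometric representation, with unit simple roots $\alpha_i$. Write $r=s_\beta$, with $\beta$ a positive unit root, and let $m_i\ge2$ be the order of $rs_i$. The root $\beta$ is \emph{dominant} if $B(\beta,\alpha_i)\ge0$ for all $i$. Each orbit of roots contains exactly one dominant root.

The group $\hW$ has Coxeter generators $\hs_0,\dots,\hs_n$. Its diagram $D$ is that of $W$, together with a node $0$ joined to the node $i$ with label $m_i$. It is connected. The Tits form of $D$ is denoted by $\hB$, in the basis $e_0,\dots,e_n$. The map $\pi:\hW\to W$ sends $\hs_0$ to $r$ and $\hs_i$ to $s_i$, and $Q=\ker\pi$. Hence $\hW=Q\rtimes W$.

We use the following standard facts \cite{Bou,Hum,Vin}.
\begin{itemize}
\item[(F1)] In a Coxeter group, every element of finite order is conjugate into a finite standard parabolic subgroup.
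\item[(F2)] A connected positive semidefinite diagram is of finite or affine type, and its proper subdiagrams are positive definite. If it contains a cycle, it is some $\widetilde A_\ell$. If it has a label $5$, it is $I_2(5)$, $H_3$ or $H_4$.
\item[(F3)] Suppose that $\hB$ has signature $(n,1)$. The vector $x_0$ with $\hB(x_0,e_i)=\delta_{i0}$ is then timelike; let $\Hy^n$ be the sheet of the hyperboloid that meets $\R_+x_0$. The group $\hW$ acts faithfully and discretely on $\Hy^n$, with strict fundamental domain $P=\{x\in\Hy^n\;;\;\hB(x,e_i)\ge0\ \forall i\}$. The polyhedron $P$ has finite volume (resp.\ is compact) if and only if all proper subdiagrams of $D$ are positive semidefinite (resp.\ definite). In that case its ideal vertices correspond to the affine subdiagrams with $n$ nodes.
\item[(F4)] The Euler characteristic of a Coxeter group $G$ is $\sum_J(-1)^{|J|}/|G_J|$, summed over the finite standard parabolic subgroups. It is the value at $1$ of the inverse of the Poincar\'e series \cite{Ser}.
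\end{itemize}

\section{Construction of the manifold $\T(W,r)$}

\subsection{The signature of a one-node extension}

\begin{lem}\label{sign}
If $W$ is crystallographic and $\beta$ is dominant, then $D$ is affine. In all other cases $\hB$ has signature $(n,1)$.
\end{lem}

\begin{proof}
The product $rs_i$ is a rotation of order $m_i$. Hence $|B(\beta,\alpha_i)|\le\cos(\pi/m_i)$, with equality if $m_i\in\{2,3,4,6\}$. Write $\beta=\sum c_i\alpha_i$ with $c_i\ge0$, and put $u=e_0+\sum c_ie_i$. Since $\sum c_iB(\beta,\alpha_i)=1$, we have
\[\hB(u,e_i)=B(\beta,\alpha_i)-\cos(\pi/m_i)\le0\quad(i\ge1),\qquad \hB(u,u)=2\sum_{i\ge1}c_i\hB(u,e_i)\le0.\]
The form $\hB$ is positive definite on $\langle e_1,\dots,e_n\rangle$. So either it has signature $(n,1)$, or it is positive semidefinite with radical $\R u$.

In the second case $B(\beta,\alpha_i)=\cos(\pi/m_i)\ge0$ for all $i$. Moreover $D$ is affine with at least three nodes, so its labels lie in $\{2,3,4,6\}$ and $W$ is crystallographic. Conversely, if $W$ is crystallographic and $\beta$ is dominant, the displayed quantities vanish, so $u$ lies in the radical.
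\end{proof}

\subsection{The subgroup $Q$ is torsion-free}

The argument works for any set of reflections in any Coxeter group.

\begin{prop}\label{tf}
Let $R$ be a finite set of reflections in an arbitrary Coxeter group $G$. Let $G_R$ be the Coxeter group on $R$ whose Coxeter matrix records the orders of the pairwise products in $G$. Then the kernel of $G_R\to G$ is torsion-free.
\end{prop}

\begin{proof}
Choose a unit root $\beta_t$ for each $t\in R$, in the geometric representation of $G$. Suppose that $tt'$ has finite order $m\ge2$. Then $\beta_t$ and $\beta_{t'}$ span a positive definite plane, and their product is $\pm\cos(k\pi/m)$ with $\gcd(k,m)=1$.

By (F1), it suffices to prove injectivity on each finite standard parabolic subgroup $(G_R)_J$. Roots belonging to different components of $J$ are orthogonal, so each component acts trivially on the span of the roots of the others. It is therefore enough to show that, for connected $J$, the group $(G_R)_J$ acts faithfully on the span of $(\beta_t)_{t\in J}$. This is clear if $|J|\le2$.

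If $|J|\ge3$, then $J$ is a tree with labels in $\{3,4,5\}$, and at most one label differs from $3$. Because $J$ is a tree, we can prescribe the sign of the product along each edge by changing the signs of the $\beta_t$. Their Gram matrix then becomes either the Tits form of $J$, or that form with $-\cos(\pi/5)$ replaced by $\cos(2\pi/5)$. The latter is the conjugate of the Tits form under $\sqrt5\mapsto-\sqrt5$.

In both cases the Gram matrix is invertible, so the $\beta_t$ form a basis of their span. In this basis $(G_R)_J$ acts by its geometric representation or by a Galois conjugate of it. Both are faithful.
\end{proof}

\subsection{The manifold and its first properties}

By Lemma \ref{sign} and (F3), $\hW$ is a discrete reflection group of $X=\mathbb E^n$ or $X=\Hy^n$. Let $P$ be its fundamental polyhedron.

\begin{theo}\label{main}
The quotient $\T(W,r)=X/Q$ is a connected, orientable, complete Riemannian $n$-manifold. The group $W$ acts on it faithfully by isometries, with orbit space $P$, and fixes a point whose tangent space is $V$.

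If $W$ is crystallographic and $\beta$ is dominant, then $\T(W,r)$ is a maximal torus of a simply-connected compact Lie group with Weyl group $W$. Otherwise it is hyperbolic.
\end{theo}

\begin{proof}
The discrete group $Q$ is torsion-free by Proposition \ref{tf}, so it acts freely. The map $\pi$ preserves the sign character, so $Q$ preserves the orientation. The group $\hW/Q=W$ permutes the images of the chambers simply transitively. It fixes the image of the vertex of $P$ opposite to the facet $0$, and the tangent representation there is $V$.

In the affine case, choose a crystallographic root system for $W$ in which $r$ is the reflection in a long root. This root is dominant, hence highest. So $\hW$ is the affine Weyl group, $\pi$ is the linear part, and $Q$ is the coroot lattice.
\end{proof}

When $P$ is compact, $X$ is the Coxeter complex of $\hW$. In particular $\T(W,r_W)$ is the manifold $\T(W)$ of \cite{Gar}. Two homological statements of \cite[\S5]{Gar} also extend to all reflections.

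\begin{prop}\label{homology}
The representation $V$ occurs exactly once in $H_1(\T(W,r);\R)$. Moreover $\chi(\T(W,r))=|W|\,\chi(\hW)$, which is the value at $1$ of the quotient of the Poincar\'e series of $W$ by that of $\hW$.
\end{prop}

\begin{proof}
The manifold is a $K(Q,1)$, so the second statement follows from (F4). The multiplicity of $V$ is the dimension of $\mathrm{Hom}_W(H_1(Q;\R),V)=H^1(\hW;V)$.

A cocycle is an affine action of $\hW$ on $V$ with linear part $\pi$. In such an action, $\hs_i$ is the reflection in some translate of the mirror of $\pi(\hs_i)$. Any choice of the $n+1$ translates satisfies the Coxeter relations, because any two of them meet. Hence the cocycles have dimension $n+1$, while the coboundaries have dimension $n$.
\end{proof}

\section{Compactness and finiteness of the volume}

\subsection{The classification}

In this subsection, roots of Weyl groups are numbered and normalized as in \cite{Bou}, with the coordinates $\eps_i$ and fundamental weights $\varpi_i$ used there.

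\begin{theo}\label{class}
Suppose that $\T(W,r)$ is hyperbolic. It is compact if and only if $n=2$, or $W$ has type $H_3$ or $H_4$ and $r=r_W$. It is non-compact of finite volume if and only if $(W,\beta)$ appears in Table \ref{tab}, up to an automorphism of the Coxeter diagram of $W$.
\end{theo}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$W$&$\beta$&$(m_1,\dots,m_n)$&affine subdiagrams&their images&cusps&$\chi$\\
\hline
$A_3$&$\eps_1-\eps_3$&$(3,3,3)$&$\widetilde A_2,\widetilde A_2$&$A_2,A_3$&$5$&$0$\\
$B_3$&$\eps_2+\eps_3$&$(3,2,4)$&$\widetilde C_2$&$B_2$&$6$&$0$\\
$B_4$&$\eps_2+\eps_3$&$(3,2,3,2)$&$\widetilde B_3,\widetilde A_3$&$B_3,D_4$&$10$&$2$\\
$D_4$&$\eps_2+\eps_3$&$(3,2,3,3)$&$\widetilde A_3,\widetilde A_3,\widetilde A_3$&$A_3,D_4,D_4$&$10$&$2$\\
$F_4$&$\eps_2$&$(4,2,2,3)$&$\widetilde C_3$&$B_3$&$24$&$8$\\
$E_8$&$\varpi_1-\varpi_8$&$(3,2,2,2,2,2,2,3)$&$\widetilde E_7,\widetilde A_7$&$E_7,D_8$&$375$&$272$\\
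\hline
\end{tabular}
\medskip
\caption{The cusped manifolds $\T(W,r)$ of finite volume.}\label{tab}
\end{table}

\begin{proof}
For $n=2$ all proper subdiagrams are of finite type, so $P$ is compact. Let $n\ge3$ and suppose that $P$ has finite volume. All proper subdiagrams of $D$ are then positive semidefinite. Those with at most $n-1$ nodes are positive definite: otherwise, adding a neighbour to an affine component would contradict (F2). We draw two consequences.
\begin{itemize}
\item[(a)] Every cycle of $D$ has at least $n$ nodes, and a cycle with exactly $n$ nodes has all its labels equal to $3$.
\item[(b)] The support $J$ of $\beta$ has at least $n-1$ elements. If $|J|=n-1$, then $\beta$ is dominant for $W_J$.
\end{itemize}
For (b), apply Lemma \ref{sign} to the irreducible group $W_J$ and the subdiagram $J\cup\{0\}$.

If the node $0$ has a single neighbour, then $\beta$ is dominant. For a Weyl group, $\beta$ is not dominant, so $0$ has at least two neighbours. We now go through the types.

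\emph{Type $A_n$.} By (b), $\beta=\eps_1-\eps_n$ up to symmetry. The nodes $0,n-1,n$ form a triangle, so $n=3$.

\emph{Type $B_n$.} By (b), $\beta$ is one of $\eps_1-\eps_n$, $\eps_2$, $\eps_1+\eps_b$ $(3\le b\le n)$ and $\eps_2+\eps_3$. The first two give the triangles $\{0,n-1,n\}$ and $\{0,1,2\}$, which carry a label $4$. The third gives the triangle $\{0,b-1,b\}$. This forces $n=b=3$, and the triangle again carries a label $4$. So these three are excluded by (a). The last root gives the square $\{0,1,2,3\}$, so $n\le4$.

\emph{Type $D_n$.} By (b), $\beta$ is one of $\eps_1+\eps_b$ $(3\le b<n)$, $\eps_1\pm\eps_n$ and $\eps_2+\eps_3$. The first gives a triangle. The others give a square, so $n=4$, and they are then permuted by triality.

\emph{Type $F_4$.} By (a), the neighbours of $0$ are exactly $1$ and $4$. The positive roots orthogonal to $\alpha_2$ and $\alpha_3$ are $\eps_1$, $\eps_1+\eps_2$, $\eps_2$ and $\eps_1-\eps_2$. The first two are dominant. The reflections in the last two are exchanged by the diagram automorphism.

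\emph{Type $E_n$.} By (a), two neighbours of $0$ are at distance at least $n-2$ in the diagram of $W$. So the neighbours are $1$ and $n$, and $\beta=\pm(\varpi_1-\varpi_n)$. This vector has norm $4/3$, $3/2$, $2$ for $n=6,7,8$. It is thus a root only for $n=8$, where it is the highest root of $E_7$.

\emph{Type $H_3$.} Let $s_1s_2$ have order $5$. By (F2) applied to $\{0,1,2\}$, one of $m_1,m_2$ is $2$ and the other is at most $3$. The $15$ positive roots split into five orthonormal frames. In any one frame, every other root has coordinates $\pm\cos\frac\pi5,\pm\cos\frac\pi3,\pm\cos\frac{2\pi}5$ in some order. If $m_1=2$, reading $\alpha_2$ in the frame $(\alpha_1,\alpha_3,\beta)$ gives $m_2=5$, which is excluded. If $m_2=2$, reading $\alpha_1$ and $\alpha_3$ in the frame of $\alpha_2$ shows that the two possible roots have labels $(3,2,5)$ and $(5,2,5)$. Only the first remains.

\emph{Type $H_4$.} Again let $s_1s_2$ have order $5$. By (F2) applied to $\{0,1,2,3\}$, we have $m_1=m_2=2$. By (a), the nodes $3$ and $4$ are not both neighbours of $0$. So $\beta$ is dominant, and it is unique because the roots form one orbit.

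In types $H_3$ and $H_4$, the single remaining reflection must be $r_W$, whose polyhedron is compact by \cite[\S4.1]{Gar}. For each row of the table, deleting one node of $D$ gives a diagram of finite type or one of the listed affine diagrams. So the volume is finite, by (F3).

An affine subdiagram $J$ contributes $[W:\pi(\hW_J)]$ cusps, which gives the stated numbers. In the $E_8$ row, for instance, the roots of $\widetilde A_7$ span a sublattice of index $2$, of type $D_8$, and there are $240+135$ cusps. Finally we apply Proposition \ref{homology}. The Euler characteristic $\chi(\hW)$ vanishes in dimension $3$. It equals $1/192$, $1/96$ and $1/144$ in the rows $B_4$, $D_4$ and $F_4$, by (F4). It equals $272/|W|$ in the last row, by \eqref{chi} below.
\end{proof}

\subsection{A characterization of the compact manifolds}

We say that $M/W$ is a \emph{mirrored simplex} if all stabilizers act on the tangent spaces as reflection groups, and the resulting manifold with corners $M/W$ is a simplex.

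\begin{theo}\label{converse}
Let $W$ act smoothly and faithfully on a closed connected $n$-manifold $M$. Suppose that $M/W$ is a mirrored simplex, and that $W$ fixes a point with tangent representation $V$. Then $M$ is equivariantly homeomorphic to a compact $\T(W,r)$, or $-1\in W$ and $M$ is equivariantly homeomorphic to $\mathbb P(V\oplus\R)$.
\end{theo}

\begin{proof}
The orbifold fundamental group of a mirrored simplex is the Coxeter group $G=\langle\hs_0,\dots,\hs_n\rangle$ given by its corner orders. Its universal cover is the Coxeter complex $\Sigma$ of $G$ (see \cite[\S17]{Dav83}). So $M=\Sigma/\ker\pi$ for a surjection $\pi:G\to W$. This map is injective on the proper standard parabolic subgroups, which are all finite.

The fixed point lies over a vertex. For a suitable base chamber at this vertex, and a suitable numbering, we have $\pi(\hs_i)=s_i$ for $i\ge1$. Then $t=\pi(\hs_0)$ is an involution outside $S$, and the label between $0$ and $i$ is the order $m_i$ of $ts_i$. If $t$ is a reflection, then $M=\T(W,t)$. If $t=-1$, then $G=W\times\Z/2$, $\Sigma$ is the unit sphere of $V\oplus\R$, and $\ker\pi=\{\pm1\}$.

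Suppose that $t$ is neither. Then $n\ge3$, since every involution of a dihedral group is a reflection or $-1$. All the $m_i$ are even, since $t$ is conjugate to no $s_i$. Some $m_i$ is at least $4$, since $t$ is not central. Subdiagrams with three nodes are of finite type, so $m_i=4$ and $i$ is the only neighbour of $0$.

Delete a leaf $j\ne i$ of the diagram of $W$. What remains of the diagram of $G$ is connected, of finite type, and has a terminal label $4$. It is therefore $B_n$. Hence $2^nn!$ divides $|W|$, and $W$ has a parabolic subgroup of type $A_{n-1}$. The divisibility excludes $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$, and the parabolic subgroup excludes $F_4$. So $W=B_n$ and $j=n$. The node $i$ is an end of $A_{n-1}$, and $i=1$ because two labels $4$ cannot be adjacent.

Now $t$ centralizes $\langle s_2,\dots,s_n\rangle$, which is absolutely irreducible on $\eps_1^\perp$. Thus $t\in\{\pm1,\pm s_{\eps_1}\}$, and so $t=-s_{\eps_1}$. But this element lies in $\langle s_2,\dots,s_n\rangle$, contradicting injectivity on $\langle\hs_0,\hs_2,\dots,\hs_n\rangle$.
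\end{proof}

\subsection{The surfaces $\T(I_2(m),r)$ as algebraic curves}

Let $W=I_2(m)$ and $c=s_1s_2$. The non-simple reflections are the $c^ks_1$ with $1\le k\le m-2$.

\begin{theo}\label{curves}
The Riemann surface $\T(I_2(m),c^ks_1)$ is the smooth projective model of $y^m=x(1-x)^k$. Its genus is $\frac12\big(m+1-\gcd(m,k)-\gcd(m,k+1)\big)$. The group $W$ is generated by $(x,y)\mapsto(x,e^{2i\pi/m}y)$ and complex conjugation.
\end{theo}

\begin{proof}
Let $\hW^+$ be the rotation subgroup. The quotient $X/\hW^+$ is a Riemann sphere with three marked points. The surface is a Galois cover of it, with group $\langle c\rangle$ and no other branch points. The standard loops around the three points are $\hs_1\hs_2$, $\hs_2\hs_0$ and $\hs_0\hs_1$. Their images under $\pi$ are $c$, $c^{-k-1}$ and $c^k$.

Place the points at $0$, $\infty$ and $1$ respectively. The cover $y^m=x(1-x)^k$ has the same monodromy, so the two covers are isomorphic. The genus follows from the Riemann--Hurwitz formula. The reflections of $W$ lift the anti-holomorphic involution of the sphere that fixes $0,1,\infty$, which is $x\mapsto\bar x$.
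\end{proof}

\begin{exemple}
The pair $(m,k)=(7,2)$ gives the Klein quartic. The reflection $r_W$ corresponds to $k=\lfloor(m-1)/2\rfloor$. Put $u=y^2/(1-x)$ if $4$ divides $m$, and $u=(1-x)/y^2$ otherwise. The equation then becomes
\[v^2=1+4u^{2g+1}\ \ (m=2g+1),\qquad v^2=u(1+u^{2g})\ \ (m=4g),\qquad v^2=1+u^{2g+1}\ \ (m=4g+2).\]
In particular, the expectation of \cite[\S4.5]{Gar} holds with $\Q$ in place of $\Q(\cos(2\pi/m))$.
\end{exemple}

\part{Small hyperbolic manifolds in type $E_8$}

\section{A manifold of Euler characteristic $8$}

\subsection{The commensurability class of $\T(E_8,r)$}

Now let $W=W(E_8)$, of order $696729600$, and let $\Lambda$ be the root lattice. Put
\[L=\Lambda\perp\Z e,\qquad(e,e)=-2,\qquad q(x)=\tfrac12(x,x).\]
We have $(\varpi_1,\varpi_1)=4$ and $(\varpi_1,\varpi_8)=(\varpi_8,\varpi_8)=2$. Hence the vectors $\rho=e-\varpi_1$ and $\rho'=2e-\varpi_1-\varpi_8$ have norm $2$. The group $\langle W,s_{\rho'}\rangle$ is the group $\hW$ of the last row of Table \ref{tab}. The group $\Gamma=\langle W,s_\rho\rangle$ is the Coxeter group $[3^{4,3,1}]$, whose extra node is attached to the node $1$ only.

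By \cite{JKRT}, the simplices of $\Gamma$ and $\hW$ have volumes $\pi^4/4572288000$ and $17\pi^4/285768000$. The Gauss--Bonnet formula reads $\mathrm{vol}=\frac{16\pi^4}{105}\chi$, so
\begin{equation}\label{chi}
\chi(\Gamma)=1/|W|,\qquad\chi(\hW)=272/|W|.
\end{equation}
Both groups are lattices contained in the discrete group $O(L)$, so they are commensurable. Let $\Gamma^+$ be the subgroup of $\Gamma$ of determinant $1$.

The space $E=L/(2L+\Z e)=\Lambda/2\Lambda$ carries a symplectic form $\omega$. We have $|Sp(E)|=|Sp_8(\F_2)|=68\,|W|$.

\begin{lem}\label{onto}
The map $\Gamma^+\to Sp(E)$ is onto.
\end{lem}

\begin{proof}
The roots of $\Lambda$, together with the orbit $W\varpi_1$ of vectors of norm $4$, represent all $120+135$ non-zero classes of $E$. So the image of $\Gamma$ contains all transvections and equals $Sp(E)$. This group is simple, so $\Gamma^+$ also maps onto it.
\end{proof}

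\subsection{A $2$-adic model}

Let $L_2=L\otimes\Z_2$. Let $\zeta$ be a primitive $17$th root of unity. The ring $\cO=\Z_2[\zeta]$ is unramified of degree $8$ over $\Z_2$. Let $\phi$ be its Frobenius automorphism, and write $\bar x=\phi^4(x)$, so that $\bar\zeta=\zeta^{-1}$. Let $\cO_0$ be the fixed ring of $\phi^4$, with trace $\Tr_0$. The form $\Tr_{\cO/\Z_2}(x\bar y)$ makes $\cO$ an even unimodular lattice, with quadratic form $\Tr_0(x\bar x)$.

\begin{lem}
There is an orthogonal decomposition $L_2\simeq\cO\perp\Z_2e'$, and it identifies $E$ with $\cO/2\cO=\F_{256}$.
\end{lem}

\begin{proof}
For a linear form $\ell:\Lambda\to\Z$, the vectors $x+\ell(x)e$ span an even unimodular sublattice of $L_2$, with quadratic form $q(x)-\ell(x)^2$. Modulo $2$, these are all the quadratic forms with polar form $\omega$. By Hensel's lemma, an even unimodular $\Z_2$-lattice is determined by its quadratic form modulo $2$. So one of these sublattices is isometric to $\cO$. Being unimodular, it splits off, and it maps onto $E$.
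\end{proof}

Let the group $F=\langle\zeta\rangle\rtimes\langle\phi\rangle$, of order $136$, act on $\cO$ and fix $e'$. It acts faithfully on $E$. Let $U$ be the kernel of $O(L_2)\to Sp(E)$.

Let $g\in U$ and write $gx=x+2y+te$. The equality $q(gx)=q(x)$ forces $t$ to be even, so $g=1+2Y$ with $Y\in\mathrm{End}(L_2)$. In particular $U$ is a pro-$2$ group. The same equality shows that $(Yx,x)$ is even. Hence
\[A_g(x,y):=(Yx,y)\bmod2\]
defines an alternating form on $E$. The map $g\mapsto A_g$ is an $O(L_2)$-equivariant homomorphism $U\to\Alt(E)$, and $A_{-1}=\omega$.

Write $\Alt(E)=C\oplus C'$, where $C$ consists of the $\zeta$-invariant forms and $C'=(\zeta-1)\Alt(E)$. The eigenvalues of $\zeta$ on $E$ are distinct and form four inverse pairs, so $\dim C=4$. Therefore $C$ consists of the forms $\Tr_{\F_{256}/\F_2}(ax\bar y)$ with $a\in\F_{16}$. Taking the $C$-component of $A_g$ gives a homomorphism $\kappa:U\to\F_{16}$ such that
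\[\kappa(-1)=1,\qquad\kappa(\zeta g\zeta^{-1})=\kappa(g),\qquad\kappa(\phi g\phi^{-1})=\kappa(g)^2.\]
We put $N=\ker\kappa=\{g\in U\;;\;A_g\in C'\}$.

\begin{lem}\label{order8}
The group $\kappa(U\cap\Gamma^+)$ has order $8$.
\end{lem}

\begin{proof}
Deleting the node $8$ from the diagram of $\Gamma$ leaves $\widetilde E_7$; let $\delta$ be its null root. The element $g=s_{\alpha_1}s_{\alpha_1+2\delta}$ lies in $U\cap\Gamma^+$, and $A_g=\alpha_1\wedge\delta$, where $E$ is identified with its dual. The vectors $\alpha_1$ and $\delta$ are orthogonal. They are independent in $E$, as one sees by pairing them with $\alpha_3$ and $\alpha_8$.

By Lemma \ref{onto} and Witt's theorem, the image of $U\cap\Gamma^+$ in $\Alt(E)$ contains every $x\wedge y$ with $\omega(x,y)=0$. These forms span a hyperplane. So $\kappa(U\cap\Gamma^+)$ has order at least $8$.

It remains to show that it is not all of $\F_{16}$. For $g\in SO(L_2)$, let $\theta(g)$ be the spinor norm, and let $\eta(g)\in\{\pm1\}$ be the $2$-adic Hilbert symbol $(\theta(g),-1)$. The character $\eta$ is trivial on $\Gamma^+$, because $\Gamma$ is generated by reflections in vectors with $q=1$.

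We claim that $\eta$ is trivial on $N^+=N\cap SO(L_2)$. First let $g=1+4Y$ have determinant $1$, so that $\tr Y\equiv0\pmod4$. Zassenhaus' formula \cite{Zas} gives $\theta(g)=\det\frac{1+g}2=\det(1+2Y)$ modulo squares. This determinant is $1$ modulo $4$, so $\eta(g)=1$.

Thus $\eta$ factors through the $\F_2[\langle\zeta\rangle]$-module $\mathfrak n=\{Y\bmod2\;;\;1+2Y\in N^+\}$. If $Y\in\mathfrak n$ has zero alternating form, then $Y=\ell(\cdot)e$ for a linear form $\ell$. Moreover $\ell(e)=\tr Y=0$, since the determinant is $1$. So $\mathfrak n$ is an extension of a submodule of $C'$ by a submodule of $E^*$, and it has no trivial composition factor. As $\eta$ is $\zeta$-invariant, the claim follows.

Finally, $\Lambda\otimes\Z_2$ has a hyperbolic plane as an orthogonal summand. Let $h\in U$ act by $-1$ on this plane and by $1$ on its complement. Then $\theta(h)=-1$, so $\eta(h)=-1$. By the claim, $\kappa(h)\notin\kappa(U\cap\Gamma^+)$.
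\end{proof}

\subsection{The torsion-free subgroup}

Let $G=U\rtimes F$. The subgroup $G_0=N\langle\zeta\rangle$ is normal in $G$, and $G/G_0$ embeds in the $2$-group $\F_{16}\rtimes\langle\phi\rangle$. By Lemma \ref{onto}, we can choose $\gamma\in\Gamma^+$ of the form $\gamma=u\phi$ with $u\in U$. Define
\[H=G_0\langle\gamma\rangle,\qquad\Pi=H\cap\Gamma^+.\]
We have $\gamma^4=u'\phi^4$, where $\kappa(u')=\Tr_{\F_{16}/\F_2}\kappa(u)\in\{0,1\}$. Since $\kappa(-1)=1$, this gives
\[\gamma^4\in N\iota,\qquad\text{where }\iota=\phi^4\text{ or }\iota=-\phi^4.\]
Hence $\iota\in H$ and $\gamma^8\in N$. It follows that $H\cap U=N$ and $H/N\simeq F$.

\begin{theo}\label{eight}
The group $\Pi$ is torsion-free. The quotient $\Hy^8/\Pi$ is an orientable cusped hyperbolic manifold of Euler characteristic $8$, commensurable with $\T(E_8,r)$.
\end{theo}

\begin{proof}
\emph{The Euler characteristic.} By Lemma \ref{onto}, the subgroup $\Gamma_1=\Gamma^+\cap G$ has index $68|W|/136=|W|/2$ in $\Gamma^+$. So $\chi(\Gamma_1)=1$, by \eqref{chi}.

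The image of $\Gamma_1$ in $G/G_0$ maps onto $\langle\phi\rangle$, and the kernel is the image of $\Gamma^+\cap U\langle\zeta\rangle$. As $17$ is odd, this kernel is $\kappa(\Gamma^+\cap U)$. So the image of $\Gamma_1$ has order $64$, by Lemma \ref{order8}. The group $\Pi$ is the preimage of the cyclic subgroup of order $8$ generated by $\gamma$. Therefore $[\Gamma_1:\Pi]=8$ and $\chi(\Pi)=8$.

\emph{Odd torsion.} An element of $\Pi$ of odd prime order has non-trivial image in $F$, so it has order $17$. There is no such element in $GL_9(\Z)$.

Now let $g\in\Pi$ be an involution, with eigenlattices $L^\pm\subset L$. It fixes a point of $\Hy^8$ and has determinant $1$. So $L^-$ is positive definite, of even non-zero rank.

\emph{The case $g\in U$.} The projection $(1-g)/2$ is integral, so $L=L^+\perp L^-$. The alternating form on $L^-/2L^-$ has a radical of even dimension. This radical lies in that of $L/2L$, which is a line, so it is zero. As $\det L=-2$, the lattice $L^-$ is unimodular. Being even and positive definite, it has rank $8$. Then $L^-$ maps onto $E$, so $A_g=\omega$ and $\kappa(g)=1$. This contradicts $H\cap U=N$.

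\emph{The case $g\notin U$.} For $h\in O(L_2)$, let $p(h)$ be the proportion of $x\in L_2/4L_2$ such that
\[q(x-hx)=2q(x)-(hx,x)\equiv2\pmod4.\]
This number is invariant under conjugation. We will show that $p(g)=p(\iota)$, that $p(\iota)=2/16$, and that $p(g)=6/16$.

The involutions of $F$ are conjugate under $\langle\zeta\rangle$. So $g$ is conjugate to an element $g'=\iota(1+2Y)$ whose form $A=A_{1+2Y}$ lies in $C'$. The relation $g'^2=1$ shows that $A$ is $\iota$-invariant. After extension of scalars, $\iota$ exchanges the eigenspaces of $\zeta$ on $C'$ in pairs, because it inverts $\zeta$ and $1$ is not an eigenvalue. Hence $C'$ is free over $\F_2[\langle\iota\rangle]$, and $A=A'+\iota A'$ for some alternating form $A'$. Consequently
\[A(x,\iota x)=A'(x,\iota x)+A'(\iota x,x)=0.\]
So $(g'x,x)=(x,\iota x)+2(Yx,\iota x)\equiv(\iota x,x)\pmod4$, which proves $p(g)=p(\iota)$.

Next, write $x=y+te'$ with $y\in\cO$, and put $v=y+\bar y$. For either sign of $\iota$, we have
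\[q(x-\iota x)\equiv\pm\Tr_0(v^2)\pmod4.\]
The right-hand side depends only on the class of $v$ in $\cO_0/2\cO_0=\F_{16}$, and this class is equidistributed. The value is even exactly for the eight classes of trace zero. These are $0$, $1$, the two roots of $z^2+z+1$, and the four roots of $z^4+z+1$. Lift them to $0$, $1$ and roots of the same polynomials in $\cO_0$. Then $\Tr_0(v^2)$ equals $0$, $4$, $-2$ and $0$ respectively. Hence $p(\iota)=2/16$.

Finally, $1\pm g$ has rank $4$ on $E$, as does the map $y\mapsto y+\bar y$. So both $L^+$ and $L^-$ have rank at least $4$. The rank of $L^-$ is even, so it is $4$. Give $M=(1-g)L$ the form $\langle v,w\rangle=\frac12(v,w)$. This form is integral, because
\[\langle(1-g)x,w\rangle=(x,w)\qquad(x\in L,\ w\in M).\]
At an odd prime it is unimodular, since there $M$ is an orthogonal summand of the unimodular lattice $L$. It is unimodular at $2$, since its pull-back $\omega(x,(1-g)y)$ has rank $4$.

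Thus $M$ is a positive definite unimodular lattice of rank $4$. So $M\simeq\Z^4$, and $q|_M$ is the sum of four squares. Such a sum is $2$ modulo $4$ when exactly two coordinates are odd. As $1-g:L\to M$ is onto, we get $p(g)=6/16$, a contradiction.

So $\Pi$ is torsion-free. It has finite index in the non-cocompact orientation-preserving lattice $\Gamma^+$, which gives the remaining assertions.
\end{proof}

\begin{thebibliography}{JKRT99}

\bibitem[Bou02]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[CM05]{CM} M. Conder and C. Maclachlan, \emph{Compact hyperbolic 4-manifolds of small volume}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem[Dav83]{Dav83} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983).

\bibitem[Dav85]{Dav85} M. W. Davis, \emph{A hyperbolic 4-manifold}, Proc. Amer. Math. Soc. 93 (1985).

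\bibitem[EH08]{EH} B. Everitt and R. B. Howlett, \emph{Weyl groups, lattices and geometric manifolds}, arXiv:0802.2981.

\bibitem[EM99]{EM} B. Everitt and C. Maclachlan, \emph{Constructing hyperbolic manifolds}, arXiv:math/9907139.

\bibitem[ERT10]{ERT} B. Everitt, J. G. Ratcliffe and S. T. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic 6-manifolds, and a problem of Siegel}, arXiv:1009.3231.

\bibitem[FT14]{FT} A. Felikson and P. Tumarkin, \emph{Coxeter groups, quiver mutations and geometric manifolds}, arXiv:1409.3427.

\bibitem[Gar21]{Gar} A. Garnier, \emph{Equivariant triangulations of tori of compact Lie groups and hyperbolic extension to non-crystallographic Coxeter groups}, arXiv:2105.00237.

\bibitem[Hum92]{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1992.

\bibitem[JKRT99]{JKRT} N. W. Johnson, R. Kellerhals, J. G. Ratcliffe and S. T. Tschantz, \emph{The size of a hyperbolic Coxeter simplex}, Transform. Groups 4 (1999).

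\bibitem[JW16]{JW} G. A. Jones and J. Wolfart, \emph{Dessins d'enfants on Riemann surfaces}, Springer, 2016.

\bibitem[Lon08]{Lon} C. Long, \emph{Small volume closed hyperbolic 4-manifolds}, Bull. London Math. Soc. 40 (2008).

\bibitem[RT00]{RT} J. G. Ratcliffe and S. T. Tschantz, \emph{The volume spectrum of hyperbolic 4-manifolds}, Experiment. Math. 9 (2000).

\bibitem[Ser71]{Ser} J.-P. Serre, \emph{Cohomologie des groupes discrets}, Ann. of Math. Studies 70, 1971.

\bibitem[Vin85]{Vin} E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985).

\bibitem[Zas62]{Zas} H. Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962).

\bibitem[Zim93]{Zim} B. Zimmermann, \emph{On a hyperbolic 3-manifold with some special properties}, Math. Proc. Cambridge Philos. Soc. 113 (1993).

\end{thebibliography}

\end{document}
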